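\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bullet}
\newcommand{\Dc}{\D_{const}(\Lambda,k)}
\newcommand{\bimod}{\text{-}\mathsf{bimod}}
\DeclareMathOperator{\Sec}{\mathsf{Sec}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\ori}{\mathsf{or}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
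\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator*{\colim}{colim}

\title{Coefficients for cyclic homology:\\ classification and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

Hochschild homology of an algebra $A$ over a field $k$ accepts any
bimodule as coefficients. For cyclic homology there is no equally
obvious choice, and one was proposed by D.~Kaledin in \cite{K1}. The
categories of $A^{\otimes n}$-bimodules form a cofibration over
A.~Connes' cyclic category $\Lambda$. Complexes of its sections with
cocartesian homology form a triangulated category
$\D\Lambda(A\bimod)$, and these are the coefficients. A section has
two candidates for its cyclic homology: one can forget the bimodule
structures, or one can apply the derived functor of the trace
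$M \mapsto M/[A,M]$. The comparison theorem
\cite[Proposition 4.9]{K1} says that the two agree.

The second construction makes sense for an abelian tensor category
$\C$ with a trace functor, but in that generality \cite{K1} leaves
three things open. There is no comparison theorem. The theory
requires the pair to be ``homologically clean'', and the only
examples given have enough projectives, closed under tensor
product. Finally, the category $\D\Lambda(\C)$ is not determined,
even for $\C = A\bimod$. Trace functors have since been developed
much further, in non-additive and homotopical directions
\cite{K2,K3,HSS,HNS} and as a source of cyclic objects
\cite{Ma,HKS,Sh}. To the best of our knowledge, this work does not
settle the three points. We settle them here.

\medskip

Let $\C$ be $A\bimod$, or any small $k$-linear abelian monoidal
category with right-exact product, and let $\I \neq 0$ be its unit
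object. Nothing else is assumed.
\begin{itemize}
\item {\em Classification} (Theorem~\ref{class}). The functor
$V \mapsto \I_\# \otimes V$ is an equivalence from the derived
category of mixed complexes to $\D\Lambda(\C)$. In particular,
every cyclic $A$-bimodule is a sum of copies of $A$.
\item {\em Comparison} (Theorem~\ref{comp} and
Corollary~\ref{homol}). For every right-exact trace functor $\tr$,
every epimorphism $P \to \I$ defines a substitute $U_P$ for the
forgetful functor, and the derived functors of $U_P$ and $\tr$
give the same cyclic cohomology on all complexes of sections. If
$P$ is projective, the cyclic homology of $\I_\# \otimes V$ is that
of the explicit precyclic complex $\tr(P^{\otimes n}) \otimes V$.
In the absence of projectives, one takes a limit over $P$.
\end{itemize}
Kaledin's theorem is the case $\C = A\bimod$, $P = A \otimes A$,
with the standard trace.

We then turn to stable $\infty$-categories, which are needed for
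non-affine varieties. The classification holds for every presentable
stable monoidal category that has a non-zero continuous functor to
$\D(k)$, and so whenever there is a non-zero trace
(Theorem~\ref{stable}). This last hypothesis cannot be dropped
(Theorem~\ref{counter}). For an algebra over an arbitrary commutative
ring or ring spectrum, the coefficients are exactly the descent data
with a circle action (Theorem~\ref{base}).

\medskip

Some of the ideas come from elsewhere. The classification is a form
of faithfully flat descent. Its closest relative is the theorem of
Agore, Caenepeel and Militaru \cite{ACM} that identifies the center
of $A\bimod$ with a category of descent data; see also
\cite{Ch}. The precyclic object $\tr(P^{\otimes n})$ appears, in dual
form, in I.~Shapiro's paper \cite[Section 3]{Sh}, where it serves to
define cyclic cohomology; what we add is that it computes Kaledin's
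derived functor. The counterexample builds on the non-descendable
faithfully flat maps of K.~Aoki \cite{Ao} and I.~Zelich \cite{Z}.

Section~\ref{rec} fixes notation. Sections~\ref{cl.sec} and
\ref{comp.sec} contain the classification and the comparison theorem,
Section~\ref{st.sec} treats stable categories, and
Section~\ref{disc} discusses consequences and limitations.

\section{Recollection on cyclic objects and sections.}\label{rec}

Unless stated otherwise, $k$ is a field and complexes are
unbounded. A functor is {\em continuous} if it is $k$-linear and
preserves all colimits.

An object $S \in \Lambda$ is a non-empty finite subset of an oriented
circle. A map $f:S \to T$ has an underlying map of sets with linearly
ordered fibers. It factors uniquely into a surjection followed by an
injection. We write $\Lambda_-,\Lambda_+ \subset \Lambda$ for the
subcategories of surjections and of injections. Sending $S$ to the
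set $S^\vee$ of arcs between its points is an anti-equivalence of
$\Lambda$ that interchanges them.

The category $\Dc \subset \D(\Lambda,k)$ consists of complexes of
cyclic vector spaces with locally constant homology. The nerve of
$\Lambda$ is $BS^1$ \cite{C}, so this homology is constant, and $\Dc$
is the derived category of mixed complexes. The free mixed complex is
an extension of $k$ by $k[1]$. Hence $k$ generates $\Dc$ under sums,
shifts and cones.

A {\em precyclic object} is a functor $E$ on
$\Lambda_- \cong \Lambda_+^{opp}$. The total complex $CC(E)$ of its
cyclic bicomplex has the form $E \otimes_{\Lambda_+} \Pi$, where
$\Pi$ is a complex of finite sums of representable functors on
$\Lambda_+$. This $\Pi$ is a resolution of the constant functor $k$:
cyclic groups act freely on injections, so $\Pi(B)$ is
quasiisomorphic to the chain complex of the simplex with vertex set
$B$. We write $HC_\bu(E)$ for the homology of $CC(E)$ and $HC^\bu(E)$
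for its dual. We define $HH_\bu(E)$ by the first two columns of the
bicomplex, and $HP_\bu(E)$ by the derived limit along the periodicity
map. For cyclic $E$ these are the usual groups
\cite[Sections 2.1, 6.2]{L}. A map that is invertible on $HC_\bu$ is
invertible on $HH_\bu$ and $HP_\bu$.

For $T \in \Lambda$, let $O(T)$ be the category of all maps
$B \to T$ in $\Lambda$, with injections over $T$ as
morphisms. Passing to fibers identifies it with the category of
families $(B_t)_{t \in T}$ of finite linearly ordered sets, not all
empty, and increasing injections. Its objects have no non-trivial
automorphisms, and sums over $O(T)$ are taken over isomorphism
classes. Let $\ori(B)$ be the top exterior power of $k[B]$.

\begin{lemma}\label{slice}
Let $E$ be a contravariant functor from $O(T)$ to a $k$-linear
additive category. There is a homotopy equivalence
$$
CC\Bigl(B \mapsto \bigoplus_{f:B \to T}E(f)\Bigr) \simeq
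\bigoplus_{B \in O(T)} E(B) \otimes \ori(B),
$$
functorial in $E$ and compatible with augmentations. On the right,
$E(B)$ has homological degree $|B|-1$, and the differential is the
alternating sum of the maps that omit one point of $B$.
\end{lemma}

\begin{proof}
Both sides are tensor products of $E$ with a resolution of
$k \in \Fun(O(T),k)$ by finite sums of representable functors, and
any two such resolutions are homotopy equivalent. On the left, the
resolution is the pullback of $\Pi$; note that the functor
represented by $B \in \Lambda_+$ pulls back to the sum of the
functors represented by the maps $B \to T$. On the right, its value
at $B$ is the chain complex of the simplex with vertex set $B$.
\end{proof}

In Sections \ref{rec}--\ref{comp.sec}, $\C$ is a tensor category with
unit $\I \neq 0$ of one of the two kinds considered in \cite{K1}. It
has tensor powers $\C_S$ indexed by finite sets $S$.
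\begin{itemize}
\item[(a)] $\C = A\bimod$, and $\C_S = A^{\otimes S}\bimod$.
\item[(b)] $\C$ is a small $k$-linear abelian monoidal category whose
product is bilinear and right-exact in each variable, and $\C_S$
is the category of multilinear functors from $(\C^{opp})^S$ to
vector spaces that are left-exact in each variable.
\end{itemize}
We use the following standard facts, see \cite[Section 4]{K1} and
\cite{LRS}. The category $\C_S$ is a Grothendieck category generated
by the objects $\boxtimes_{s \in S} X_s$, $X_s \in \C$. A multilinear
functor from $\C^S$ to a cocomplete category that preserves
cokernels in each variable, and in case (a) also sums, extends
uniquely to a continuous functor on $\C_S$. In case (b), $\C_S$ is
the category of sheaves for the topology whose covers are families of
epimorphisms $X'_s \to X_s$. Thus kernels and filtered colimits are
computed pointwise, and $E \to E'$ is surjective if and only if every
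element of every $E'((X_s))$ lifts to $E$ on some cover. The external
product is the pointwise tensor product over $k$, so it is exact in
each variable. This is also clear in case (a).

A map $f:S \to T$ in $\Lambda$ gives a continuous functor
$f_!:\C_S \to \C_T$ that multiplies the factors in each fiber. If $f$
is injective, then $f_!E = E \boxtimes \I^{\boxtimes (T \setminus S)}$,
so $f_!$ is exact. A {\em section} $M$ is a collection of objects
$M(S) \in \C_S$ and maps $f_!M(S) \to M(T)$ compatible with
composition. It is {\em cocartesian} if these maps are
invertible. Sections form a Grothendieck category $\Sec(\C)$, with
pointwise kernels and colimits. Evaluation at $S$ has a left adjoint
$i_{S!}$, given by
$$
(i_{S!}E)(T) = \bigoplus_{f:S \to T} f_!E.
$$
We denote by $\D\Lambda(\C) \subset \D(\Sec(\C))$ the full
subcategory of complexes with cocartesian homology, and by $\I_\#$
the cocartesian section $S \mapsto \I^{\boxtimes S}$. In case (b),
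\cite{K1} imposes in addition a finiteness condition, which we
identify in Corollary~\ref{abel}.

Finally, we need a replacement for the free bimodule. Fix a directed
inverse system of epimorphisms $\eps:Q_\alpha \to \I$ in $\C$ with
the following property: for any epimorphism $Y \to Q_\alpha$, some
transition map $Q_\beta \to Q_\alpha$ lifts to $Y$. In case (a), take
the constant system $A \otimes A$. In case (b), take a projective
pro-object that surjects onto $\I$; it exists because the
Grothendieck category $\operatorname{Ind}(\C^{opp})$ has enough
injectives. Define $F_B:\C_{R \sqcup B} \to \C_R$ in case (b) by
$$
F_B(E)((X_r)) = \colim_\alpha E((X_r),Q_\alpha,\dots,Q_\alpha),
$$
and in case (a) by forgetting the action of $A^{\otimes B}$ on both
sides. By the description of surjections above, $F_B$ is exact and
continuous. For $R = \emptyset$ it takes values in vector spaces. We
have $F_B(E \boxtimes E') = E \otimes F_B(E')$ for $E \in \C_R$,
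$E' \in \C_B$, and so $F_B$ commutes with the functors $f_!$ acting
in the variables $R$. The space $W = \colim_\alpha\Hom(Q_\alpha,\I)$
contains the non-zero vector $w$ represented by $\eps$, and
$F_B(\I^{\boxtimes B}) = W^{\otimes B}$. In particular,
$\I^{\boxtimes B} \neq 0$.

\section{Classification of coefficients.}\label{cl.sec}

For a cyclic vector space $V$, put $\Phi(V) = \I_\# \otimes V$. The
functor $\Phi$ is exact and faithful, and $\Phi(V)$ is cocartesian if
and only if $V$ is locally constant.

\begin{theorem}\label{class}
The functor $\Phi:\Dc \to \D\Lambda(\C)$ is an equivalence.
\end{theorem}

A cocartesian section can be read off from any non-empty subset of
the marked points. We add a second set of points to the circle, and
compare the two readings.

A {\em configuration} $(R,B)$ is an object of $\Lambda$ divided into
two non-empty subsets. A map $(R',B') \to (R,B)$ is a map in
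$\Lambda$ that sends $R'$ to $R$, and $B'$ injectively to $B$. For
fixed $R$, a configuration is the same as an object
$B \in O(R^\vee)$. A map $g:R' \to R$ induces a functor
$g^*:O(R^\vee) \to O(R'^\vee)$ by composition with $g^\vee$, and $g$
extends uniquely to a map $(R',g^*B) \to (R,B)$ identical on
$B$. Explicitly, on the universal cover of the circle, a point $r'$
precedes a point $x \in B$ exactly when $g(r')$ does.

A {\em two-colored section} $N$ assigns an object $N(R,B) \in \C_R$
to each configuration, and a map $g_!N(R',B') \to N(R,B)$ to each map
of configurations that restricts to $g:R' \to R$, compatibly with
composition. For $b \geq 0$, put
$$
C^b(N)(R) = \bigoplus_{B \in O(R^\vee),\ |B|=b+1}
N(R,B) \otimes \ori(B).
$$
The sum is finite. We define the differential and the transition
maps by their components,
$$
(\delta c)_B = \sum_{x \in B} x \wedge c_{B \setminus x}, \qquad
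(gc)_B = c_{g^*B},
$$
where the structure maps of $N$ are understood. The functors $g^*$
are compatible with composition and with removal of points, so
$C^\bu(N)$ is a complex in $\Sec(\C)$. Each $C^b$ is an exact
functor. The same construction turns a functor from configurations
to vector spaces into a complex of cyclic vector spaces. In
particular, the functor $(R,B) \mapsto W^{\otimes B}$, with $w$
inserted at new points, gives a complex $C^\bu(W)$. The formula for
$\delta$, with $B \setminus x = \emptyset$, gives a map
$k \to C^\bu(W)$.

\begin{lemma}\label{amitsur}
The map $k \to C^\bu(W)(R)$ is a homotopy equivalence for every $R$.
\end{lemma}

\begin{proof}
Up to a shift, its cone is the tensor product, over the arcs of $R$,
of copies of the complex $k \to W \to W^{\otimes 2} \to \cdots$ whose
differential is the alternating sum of insertions of $w$. Choose a
linear form $\lambda$ with $\lambda(w)=1$. Applying $\lambda$ to the
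first factor contracts this complex.
\end{proof}

For a section $M$, the spaces $G(M)(B) = F_B(M(B))$ form a functor on
$\Lambda_+$, and the objects
$\widetilde{M}(R,B) = F_B(M(R \sqcup B))$ form a two-colored
section. In both cases a map acts by inserting $w$ at the new points
of $B$ and then applying the transition map of $M$. The inclusions
$R \subset R \sqcup B \supset B$ give maps of two-colored sections
$$
M(R) \otimes W^{\otimes B} \longrightarrow \widetilde{M}(R,B)
\longleftarrow \I^{\boxtimes R} \otimes G(M)(B).
$$
Put $\Psi^\bu(M) = C^\bu(G(M))$, a complex of cyclic vector spaces. We
obtain maps
\begin{equation}\label{zig}
M \otimes C^\bu(W) \longrightarrow C^\bu(\widetilde{M})
\longleftarrow \I_\# \otimes \Psi^\bu(M).
\end{equation}
Every term is an exact functor of $M$, and both maps are invertible
if $M$ is cocartesian.

To apply this to unbounded complexes we must pass to a limit. This
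needs care, since products in $\C_S$ need not be exact, and $f_!$
need not have a derived functor. Recall that the derived limit
$R\lim$ of a tower of complexes in a Grothendieck category is its
homotopy limit, defined by Milnor's triangle with products taken in
the derived category. A tower is {\em pro-zero} if every term
receives the zero map from some later term.

\begin{lemma}\label{tower}
Let $X_n$ be a tower of complexes in $\Sec(\C)$ such that $X_n(S)$ is
pro-zero in $\D(\C_S)$ for every $S$. Then $R\lim X_n = 0$.
\end{lemma}

\begin{proof}
Fix $R \in \Lambda$, and let $J$ be the finite partially ordered set
of surjections $R \to R'$. Let $\sigma^*$ be the restriction to
sections over $J$. The category of factorizations
$R \to R' \to T$ of a given map $f:R \to T$, with the first map
surjective, has a terminal object. This is the factorization through
the image $\iota_f:f(R) \to T$. Hence the left adjoint of $\sigma^*$
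is
$$
(\sigma_!N)(T) = \bigoplus_{f:R \to T} \iota_{f!}N(R \to f(R)).
$$
It is exact because $\iota_f$ is injective. Thus $\sigma^*$ has a
left adjoint on derived categories, and preserves homotopy limits.

A section over $J$ has a functorial finite filtration by the
subsections supported where $|R'| \leq m$. Its graded pieces have
zero transition maps, so they are obtained from its values by exact
functors. Therefore the tower $\sigma^*X_n$ is a finite extension of
pro-zero towers. It is then pro-zero, and its homotopy limit
vanishes. In particular, $(R\lim X_n)(R) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
For a complex of sections $M$, let $\Psi(M)$ be the product-total
complex of the bicomplex $\Psi^\bu(M)$. Let $\Psi^{\leq n}(M)$ be its
quotient formed by the columns $b \leq n$, and let $\Psi^{>n}(M)$ be
the kernel of the projection. Since $\Psi(M)$ is the limit of the
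surjective tower $\Psi^{\leq n}(M)$, the functor $\Psi$ preserves
quasiisomorphisms.

If $M$ is a cocartesian section, then \eqref{zig} and
Lemma~\ref{amitsur} show that $\Psi^\bu(M)$ is exact in degrees
$b > 0$. Now let $M$ be a complex with cocartesian homology. We claim
that the inclusion
\begin{equation}\label{incl}
\Psi^{>n+1}(M)(R) \to \Psi^{>n}(M)(R)
\end{equation}
is zero on cohomology. Take a cocycle $z$ whose first non-zero
component is $z_b$, $b > n+1$. The class of $z_b$ in
$\Psi^b(H^\bu(M))(R)$ is $\delta$-closed, hence $\delta$-exact. So we
can remove $z_b$ by subtracting the coboundary of an element in the
columns $b-1$ and $b$. Repeat this for $b+1$, $b+2$ and so on. The
sum of the corrections converges in the product, which proves the
claim. As we work over a field, \eqref{incl} is null-homotopic.

Consider the maps of towers, functorial in $M$,
$$
M \to M \otimes C^{\leq n}(W) \to C^{\leq n}(\widetilde{M})
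\leftarrow \I_\# \otimes \Psi^{\leq n}(M)
\leftarrow \I_\# \otimes \Psi(M).
$$
The two middle maps are quasiisomorphisms by the properties of
\eqref{zig}. The cone of $k \to C^{\leq n}(W)(R)$ has cohomology only
in degree $n$, so the transition maps between these cones are
null-homotopic. Thus Lemma~\ref{tower} applies to the cone of the
first map. It applies to the cone of the last map by
\eqref{incl}. Taking $R\lim$, we obtain a functorial isomorphism
$M \cong \Phi(\Psi(M))$ in the derived category. It follows that
$\Psi(M)$ lies in $\Dc$.

Conversely, let $V \in \Dc$. Then
$G(\Phi(V))(B) = V(B) \otimes W^{\otimes B}$, and we have
quasiisomorphisms
$$
V(R) \otimes W^{\otimes B} \to V(R \sqcup B) \otimes W^{\otimes B}
\leftarrow V(B) \otimes W^{\otimes B}.
$$
They identify $\Psi(\Phi(V))$ with the product-total complex of
$V \otimes C^\bu(W)$. By Lemma~\ref{amitsur}, the map from $V$ to
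this complex is a pointwise homotopy equivalence. Hence
$\Psi \circ \Phi \cong \id$.
\end{proof}

\begin{corr}\label{abel}
The functor $V \mapsto \I_\# \otimes V$ is an equivalence from vector
spaces to cocartesian sections. In case {\rm (b)}, the subcategory
of $\D\Lambda(\C)$ considered in \cite{K1} corresponds to the mixed
complexes whose homology is finite-dimensional in each degree.
\end{corr}

\begin{proof}
The first claim follows because $\Phi$ is exact and faithful. The
condition of \cite{K1} is that the homology objects take values in
$\C$ on a one-point set. Objects of $\C$ are finitely presentable as
sheaves, so $\I \otimes V$ lies in $\C$ exactly when
$\dim V < \infty$.
\end{proof}

\section{Comparison theorem.}\label{comp.sec}

Fix a {\em trace functor}, that is, continuous functors $\tr$ from
the categories $\C_S$, $S \in \Lambda$, to vector spaces, with
isomorphisms $\tr \circ f_! \cong \tr$ compatible with
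composition. In case (b) this is a right-exact trace functor on $\C$
in the sense of \cite[Definition 4.1]{K1}. Applied pointwise, it
gives a functor $\tr_\#:\Sec(\C) \to \Fun(\Lambda,k)$.

Kaledin's definition is $HC_\bu(M) = HC_\bu(L\tr_\#M)$. We say that
$L\tr_\#M$ is {\em defined} if, in the homotopy category, there is a
cofinal family of quasiisomorphisms $M' \to M$ such that $\tr_\#$
sends the maps between them to quasiisomorphisms. With no assumption,
we can define cyclic cohomology by
$$
HC^\bu(M) = \colim_{M' \to M} HC^\bu(\tr_\#M'),
$$
the colimit over all quasiisomorphisms in the homotopy category. It
is dual to $HC_\bu(M)$ whenever $L\tr_\#M$ is defined.

Let $\eps:P \to \I$ be any epimorphism in $\C$. For a section $M$, put
$$
U_P(M)(S) = \tr\bigl(M(S) \boxtimes P^{\boxtimes S^\vee}\bigr),
$$
where one copy of $P$ is placed in each arc of $S$. This is a
precyclic vector space. A surjection $f:S \to T$ acts by $\eps$ in
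the arcs it collapses, and then by the map $f_!M(S) \to M(T)$. The
functor $U_P$ is continuous and functorial in $P \to \I$. Moreover
$U_\I$ is $\tr_\#$ restricted to $\Lambda_-$, so we have a map
$U_P \to \tr_\#$. We put
$$
P_\natural = U_P(\I_\#), \qquad
P_\natural(S) \cong \tr(P^{\otimes |S|}),
$$
so that $U_P(\Phi(V)) = P_\natural \otimes V$. For $\C = A\bimod$
with the standard trace and $P = A \otimes A$, the functor $U_P$
forgets the bimodule structures. In that case it is exact, and
$P_\natural$ is the usual cyclic object $A_\#$.

The functor $M \mapsto HC^0(\tr_\#M)$ on $\Sec(\C)$ sends colimits to
limits. Hence it is represented by a section $\omega$, and
$\Hom(X,\omega(S)) = \tr(X)^*$ for $X \in \C_S$.

\begin{theorem}\label{comp}
Let $\tr$ be any trace functor on $\C$.
\begin{enumerate}
\item For any epimorphism $P \to \I$ and any complex of sections $M$,
there are natural isomorphisms
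$$
HC^\bu(M) \cong \colim_{M' \to M} HC^\bu(U_PM') \cong
\Ext^\bu_{\Sec(\C)}(M,\omega).
$$
In particular, $HC^\bu(M) \cong HC^\bu(U_PM)$ if $U_P$ is exact.
\item If $P$ is projective, then the resulting map
$HC^\bu(P_\natural \otimes V) \to HC^\bu(\Phi(V))$ is an
isomorphism for every $V \in \Dc$.
\item If the homology of $V \in \Dc$ is finite-dimensional in each
degree and vanishes in homological degrees $\ll 0$, then
$$
\colim_\alpha HC^\bu((Q_\alpha)_\natural \otimes V) \cong
HC^\bu(\Phi(V)).
$$
\end{enumerate}
\end{theorem}

By Theorem~\ref{class}, part (ii) covers every object of
$\D\Lambda(\C)$. Note that $P$ need not be flat, and $P \otimes P$
need not be projective. The next lemma is what makes such
assumptions unnecessary. Let
$$
K(P) = \bigl(\cdots \to P^{\otimes 2} \to P \to \I\bigr)
$$
be the complex whose differential $d$ is the alternating sum of the
maps that apply $\eps$ to one factor.

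\begin{lemma}\label{koszul}
\begin{enumerate}
\item The map $\eps \otimes \id:P \otimes K(P) \to K(P)$ is
null-homotopic.
\item The complex $K(P)$ is acyclic.
\item For every $\alpha$, there is $\beta$ such that the transition
map $Q_\beta \otimes K(Q_\beta) \to Q_\alpha \otimes K(Q_\alpha)$ is
null-homotopic. If $P$ is projective, then $P \otimes K(P)$ is
contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
The identifications $h:P \otimes P^{\otimes n} \to P^{\otimes (n+1)}$
satisfy $dh + h(\id \otimes d) = \eps \otimes \id$, which gives
(i). Let $Z \subset P^{\otimes n}$ be the object of cycles. On
$P \otimes Z$ we have $dh = \eps \otimes \id$, and the map
$P \otimes Z \to Z$ is surjective by right-exactness. So $Z$ lies in
the image of $d$, which gives (ii). For (iii), lift a transition map
$Q_\beta \to Q_\alpha$ along the epimorphism
$\id \otimes \eps:Q_\alpha \otimes Q_\alpha \to Q_\alpha$. The map in
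question then factors through
$$
\id \otimes \eps \otimes \id:Q_\alpha \otimes Q_\alpha \otimes
K(Q_\alpha) \to Q_\alpha \otimes K(Q_\alpha),
$$
and (i) applies. For projective $P$, lift the identity in the same
way.
\end{proof}

Let $\Omega_P$ be the complex of sections, in cohomological degrees
$\geq 0$, that represents the functor $M \mapsto CC(U_PM)^*$. We have
natural maps $\omega \to \Omega_\I \to \Omega_P$.

\begin{lemma}\label{omega}
The map $\omega \to \Omega_P$ is a quasiisomorphism.
\end{lemma}

\begin{proof}
Let $E$ be the value of its cone at $S = \{1,\dots,n\}$, and let
$X = X_1 \boxtimes \dots \boxtimes X_n$. Up to a shift, the complex
$\Hom(X,E)$ is dual to the cone of the augmentation
$CC(U_Pi_{S!}X) \to \tr(X)$. For $T \in \Lambda$ and $B = T^\vee$,
the trace isomorphisms give
$$
(U_Pi_{S!}X)(T) = \bigoplus_{f:S \to T}\tr(f_!X \boxtimes P^{\boxtimes B})
\cong \bigoplus_{f^\vee:B \to S^\vee}\tr(X \boxtimes P^{\boxtimes B}),
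$$
where on the right $B$ is placed in the arcs of $S$ by means of
$f^\vee$. By Lemma~\ref{slice}, the cone of the augmentation is
homotopy equivalent to
$$
\tr\bigl(X_1 \otimes K(P) \otimes X_2 \otimes K(P) \otimes \dots
\otimes X_n \otimes K(P)\bigr),
$$
functorially in the objects $X_i$. By Lemma~\ref{koszul}~(i), the
epimorphism $X_1 \otimes P \to X_1$ induces a null-homotopic map of
these complexes. So every cohomology class of $\Hom(X,E)$ is killed
by an epimorphism $X' \to X$. Since the objects $X$ generate $\C_S$,
the complex $E$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
By the definition of morphisms in a derived category,
$$
\colim_{M' \to M}HC^\bu(U_PM') = \Ext^\bu(M,\Omega_P).
$$
Lemma~\ref{omega}, applied to $P$ and to $\I$, now gives (i).

Next we prove (iii) for $V = k$. The objects
$i_{B!}Q_\alpha^{\boxtimes B}$ form a contravariant functor of
$B \in \Lambda_+$, with injections acting by $\eps$, and they map
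compatibly to $\I_\#$. Put
$$
\R_\alpha = CC\bigl(B \mapsto i_{B!}Q_\alpha^{\boxtimes B}\bigr).
$$
By Lemma~\ref{slice}, the cone of
$\R_\alpha(T) \to \I^{\boxtimes T}$ is homotopy equivalent to
$K(Q_\alpha)^{\boxtimes T}$, functorially in $\alpha$. This has two
consequences.

First, $\R_\alpha$ is a resolution of $\I_\#$, by
Lemma~\ref{koszul}~(ii) and the exactness of $\boxtimes$. For a
section $N$, each term of $\colim_\alpha\Hom(\R_\alpha,N)$ is a finite
sum of spaces $G(N)(B)$, hence an exact functor of $N$. So
$N \mapsto \colim_\alpha\Hom(\R_\alpha,N)$ preserves
quasiisomorphisms between complexes in cohomological degrees
$\geq 0$. Replacing $N$ by an injective resolution, we see that it
computes $\Ext^\bu(\I_\#,N)$. Take $N = \Omega_{Q_\beta}$ and pass to
the colimit over $\beta$. The diagonal $\alpha = \beta$ is cofinal, so
$$
\colim_\alpha HC^\bu(U_{Q_\alpha}\R_\alpha) \cong HC^\bu(\I_\#).
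$$
Second, the cone of
$(U_{Q_\alpha}\R_\alpha)(T) \to (U_{Q_\alpha}\I_\#)(T)$ is homotopy
equivalent to
$\tr\bigl((Q_\alpha \otimes K(Q_\alpha))^{\otimes |T|}\bigr)$. By
Lemma~\ref{koszul}~(iii), the colimit of the duals of these complexes
is acyclic. Each degree of the total cyclic complex involves only
finitely many terms, so
$$
\colim_\alpha HC^\bu(U_{Q_\alpha}\I_\#) \cong
\colim_\alpha HC^\bu(U_{Q_\alpha}\R_\alpha).
$$
This proves (iii) for $V=k$. Both sides of (iii) are cohomological
functors of $V$, and both vanish in degrees $<n$ if the homology of
$V$ does. Truncation and induction on the total dimension of homology
give the general case.

If $P$ is projective, then so is $P^{\boxtimes B} \in \C_B$, and the
argument above applies to the constant system $P$. It proves (ii) for
$V = k$, and it gives a projective resolution of $\I_\#$. Both sides
of (ii) are cohomological functors that send sums to products. Since
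$k$ generates $\Dc$, (ii) follows.
\end{proof}

\begin{corr}\label{homol}
Assume either that $U_P$ is exact and $L\tr_\#M$ is defined, or that
$P$ is projective and $M = \Phi(V)$, $V \in \Dc$. In the second case
$L\tr_\#M$ is automatically defined. In both cases,
\begin{align*}
HH_\bu(U_PM) &\cong HH_\bu(L\tr_\#M),\\
HC_\bu(U_PM) &\cong HC_\bu(L\tr_\#M),\\
HP_\bu(U_PM) &\cong HP_\bu(L\tr_\#M).
\end{align*}
\end{corr}

\begin{proof}
In the first case, choose $M' \to M$ that computes $L\tr_\#M$. In the
second, $\I_\#$ has a projective resolution, and objects that have a
K-projective resolution are closed under sums, shifts and cones. So
$M$ has a K-projective resolution $M'$. In both cases, consider the
maps of precyclic complexes
$$
U_PM \longleftarrow U_PM' \longrightarrow \tr_\#M'.
$$
By Theorem~\ref{comp}, the cyclic cohomology of all three maps
isomorphically, and compatibly, to $HC^\bu(M)$. Hence both maps are
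invertible on $HC_\bu$, and then on $HH_\bu$ and $HP_\bu$.
\end{proof}

For projective $P$, the $b'$-complex of $P_\natural$ is
$\tr(P \otimes K(P))$, which is contractible. Thus
$HH_\bu(L\tr_\#\I_\#)$ is the homology of
$\tr(P^{\otimes (\bu+1)})$. For a homologically clean pair it is also
$L_\bu\tr(\I)$, by \cite[Lemma 4.7]{K1}. In general the two differ.

\begin{example}
Let $A$ be an algebra over a commutative $k$-algebra $Z$, not
necessarily flat. Let $\C$ be the category of modules over
$A^e = A \otimes_Z A^{opp}$, of bounded cardinality, with the trace
$M/[A,M]$, and take $P = A^e$. Then $\tr(P^{\otimes n})$ is the
$n$-th tensor power of $A$ over $Z$. So $HC_\bu(\I_\#)$ is the
classical cyclic homology of $A$ over $Z$, while
$L_\bu\tr(\I) = \Tor^{A^e}_\bu(A,A)$.

Let $\operatorname{char} k \neq 2$, $Z = k[x]$ and
$A = k[x,y]/(xy,y^2)$. The cyclic object of $A$ over $Z$ is the sum
of $(k[y]/y^2)_\#$ and the constant object $xk[x]$, so its $HH_3$ has
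dimension $1$. The kernel of $A^e \to A$ is generated by $y_1-y_2$,
whose annihilator is $\mathfrak{a} = (x,y_1+y_2)$. Hence
$$
\Tor_3^{A^e}(A,A) \cong
\Tor_1^{A^e}(A^e/\mathfrak{a},A^e/\mathfrak{a}) \cong
\mathfrak{a}/\mathfrak{a}^2
$$
has dimension $2$. This pair is not homologically clean, although
Corollary~\ref{homol} applies to it.
\end{example}

\section{Stable categories.}\label{st.sec}

We now use $\infty$-categories \cite{Lu}. Let $\mathsf{Pr}_k$ be the
symmetric monoidal $\infty$-category of presentable stable $k$-linear
categories and continuous functors. A {\em stable tensor category}
is an associative algebra $\C$ in $\mathsf{Pr}_k$. It defines a
diagram $\C_\#:S \mapsto \C^{\otimes S}$ on $\Lambda$, whose category
of cocartesian sections is
$$
\D\Lambda(\C) = \lim_{S \in \Lambda}\C^{\otimes S}.
$$
The unit $\D(k) \to \C$ induces a functor
$\Phi:\Fun(BS^1,\D(k)) \to \D\Lambda(\C)$. A trace is a map from
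$\C_\#$ to the constant diagram $\D(k)$ in $\mathsf{Pr}_k$. It
induces $\tr_\#:\D\Lambda(\C) \to \Fun(BS^1,\D(k))$, and cyclic
homology is obtained by taking homotopy orbits. By linearity,
$\tr_\#\Phi(V) \cong \tr_\#(\I_\#) \otimes V$.

We use two standard facts. First, the limit of a $\Lambda$-diagram
over $\Delta = \Lambda/[1]$ carries a circle action whose homotopy
fixed points are the limit over $\Lambda$
\cite[Theorem B.3, Proposition B.5]{NS}. So a map of
$\Lambda$-diagrams that is an equivalence on $\lim_\Delta$ is an
equivalence on $\lim_\Lambda$. Second, for a module $E$ over an
algebra $A$ in a monoidal $\infty$-category, the augmented Amitsur
complex $E \to A^{\otimes (\bu+1)} \otimes E$ is split. Its limit is
therefore $E$, and is preserved by any functor. The restriction of
$\C_\#$ to $\Delta$ is the Amitsur complex $\C^{\otimes (\bu+1)}$. In
this section $[q]$ denotes the ordinal $\{0,\dots,q\}$ from now on,
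and $*$ is concatenation of ordinals.

\begin{theorem}\label{stable}
Let $\C$ be a stable tensor category over a field $k$ that admits a
non-zero continuous functor to $\D(k)$. Then $\Phi$ is an
equivalence.
\end{theorem}

The hypothesis holds if $\C$ has a non-zero trace, and also if $\C$
is non-zero and compactly generated, or dualizable. Examples are
bimodules over a non-zero DG algebra, and $\D_{qc}(X \times X)$ with
the convolution product for a non-empty quasicompact quasiseparated
scheme $X$.

\begin{proof}
Let $F_0$ be a continuous functor with $F_0(X) \neq 0$. A suitable
shift $F$ of $F_0(X \otimes -)$ has the property that $k$ is a
retract of $W = F(\I)$. It suffices to show that
$\phi:\D(k) \to \lim_\Delta \C^{\otimes(\bu+1)}$ is an equivalence.

For $M = (M^q)$ in the limit, put $\psi(M) = F(M^0)$. Clearly
$\psi\phi(V) \cong W \otimes V$. The natural inclusions
$[q] \to [0]*[q] \leftarrow [0]$ give equivalences
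$$
\I \boxtimes M^\bu \cong M^{1+\bu} \cong
M^0 \boxtimes \I^{\boxtimes(\bu+1)}
$$
in $\lim_\Delta \C \otimes \C^{\otimes (\bu+1)}$. Applying
$F \otimes \id$, we get a natural equivalence
$\theta_M:W \otimes M \cong \phi\psi(M)$. For $M = \phi(V)$ it is the
tautological equivalence $W \otimes \phi(V) \cong \phi(W \otimes V)$.

Now work in homotopy categories. The functor $\phi$ is faithful
because $\psi\phi$ is. Given $f:\phi(V) \to \phi(V')$, naturality of
$\theta$ gives $\id_W \otimes f = \phi(\psi(f))$. Composing with
$k \to W$ and $W \to k$, we see that $f$ is in the image of
$\phi$. So the exact functor $\phi$ is fully faithful, and its image
is closed under retracts. Finally, every $M$ is a retract of
$W \otimes M \cong \phi\psi(M)$.
\end{proof}

It is natural to ask whether $\C \neq 0$ would be enough. It is not.

\begin{theorem}\label{counter}
Over any field $k$, there are non-zero symmetric stable tensor
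categories $\C_1$, $\C_2$ with $\C_1 \otimes \C_2 = 0$. For
$\C = \C_1 \times \C_2$, the functor $\Phi$ is not full.
\end{theorem}

We need two lemmas. The first adapts the cardinality argument of
\cite[Section 2]{Ao}. The second is the usual argument about products
of phantom maps, compare \cite[Section 3]{M} and
\cite[Lemma 11.22]{BS}.

\begin{lemma}\label{rings}
There are non-zero commutative $k$-algebras $A \subset A'$ generated
by idempotents such that $\RHom_A(A',A) = 0$.
\end{lemma}

\begin{proof}
For $n \geq 1$, divide a set $\Gamma_n$ into two parts of cardinality
$\aleph_n$. Let $a_n$ be the algebra of functions $\Gamma_n \to k$
that are constant outside a finite set, and let $a'_n = a_n[y]$,
where $y$ is the characteristic function of the first part. Let
$A_n \subset A'_n$ be the tensor products of $\aleph_n$ copies of
$a_n \subset a'_n$. Put $A = \bigotimes_n A_n$ and
$A' = \bigotimes_n A'_n$, and write $A_{\leq n}$, $A_{>n}$ and so on
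for partial products. Then $\RHom_A(A',A)$ is the homotopy limit of
the complexes
$$
N_n = \RHom_{A_{\leq n}}(A'_{\leq n},A) \cong \RHom_{A_n}(A'_n,N_{n-1}).
$$
It suffices to show that $H^i(N_n) \to H^i(N_{n-1})$ is zero. An
element of its image has the form $\varphi(1)$ for an $A_n$-linear map
$\varphi:A'_n \to H^i(N_{n-1})$.

We have $H^i(N_{n-1}) = \Theta(A_n)$, where $\Theta$ is the linear
functor on vector spaces given by
$$
\Theta(Z) = \Ext^i_{A_{<n}}(A'_{<n},A_{<n} \otimes Z \otimes A_{>n}).
$$
The module $A'_{<n}$ has a free resolution with terms of rank at most
$\aleph_{n-1}$. So every element of $\Theta(Z)$ comes from a subspace
of $Z$ of dimension at most $\aleph_{n-1}$. In particular,
$\varphi(1)$ does not involve one of the tensor factors of $A_n$. We
can thus write $A_n = a_n \otimes Z$ so that $\varphi(1)$ is the
image of some $x \in \Theta(Z)$ under $z \mapsto 1 \otimes z$.

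Take $y$ in this factor. For $\gamma \in \Gamma_n$, let $e_\gamma$ be
its characteristic function, and let
$\ev_\gamma:\Theta(A_n) \to \Theta(Z)$ be induced by evaluation at
$\gamma$. Then
$$
\ev_\gamma\varphi(y) = \ev_\gamma(e_\gamma\varphi(y)) =
y(\gamma)\ev_\gamma(e_\gamma\varphi(1)) = y(\gamma)x.
$$
But $\varphi(y)$ comes from a subspace of dimension at most
$\aleph_{n-1}$, so the left-hand side is constant for $\gamma$
outside a set of cardinality at most $\aleph_{n-1}$. The function $y$
takes both values $0$ and $1$ outside such a set. Hence $x = 0$.
\end{proof}

\begin{lemma}\label{phantom}
Suppose that the unit of a stable tensor category is the colimit of a
sequence $Z_1 \to Z_2 \to \cdots$, and that all the maps
$Z_n \to \I$ are zero. Then $\I = 0$.
\end{lemma}

\begin{proof}
Put $Z'_n = Z_n \otimes Z_n$. The map of sequences
$g:Z'_n \to Z_n \otimes \I = Z_n$ is termwise zero, and its colimit
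is an automorphism of $\I$. Let $l_n$ be left adjoint to evaluation
of sequences at $n$. We have the telescope triangle
$$
\bigoplus_n l_{n+1}Z'_n \to \bigoplus_n l_nZ'_n \to Z'.
$$
The map $g$ vanishes on the middle term. So it factors through a map
$\bigoplus l_{n+1}Z'_n[1] \to Z$, adjoint to maps
$Z'_n[1] \to Z_{n+1}$. Then the colimit of $g$ factors through
$\bigoplus Z_{n+1} \to \I$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $A \subset A'$ as in Lemma~\ref{rings}. Let $\C_1$ be the
quotient of $\D(A)$ by the localizing subcategory generated by $A'$,
which is a tensor ideal. The object $A$ is right orthogonal to this
subcategory, so $\C_1 \neq 0$. All $A$-modules are flat, because $A$
is a filtered union of finite products of copies of $k$. By Lazard's
theorem, $A'/A$ is a colimit of free modules $E_j$ over a directed
set $J$. The extension $A \to A' \to A'/A$ splits over each $E_j$, so
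the induced maps from $Y_j = E_j[-1]$ to $A$ are zero. In $\C_1$ we
have $A' = 0$, and these maps identify $\colim_J Y_j$ with $\I$.

The category $\C_2$ will turn $J$ into a sequence, as in the
collapsing construction of set theory. Let $\Sigma_n$ be the set of
chains $\sigma = (\sigma_1 \leq \dots \leq \sigma_n)$ in $J$, and
give $\Sigma = \lim_n\Sigma_n$ the inverse limit topology. Let $\C_2$
be the derived category of sheaves of vector spaces on the complete
Boolean algebra of regular open subsets of $\Sigma$. It is non-zero
since $\Sigma$ is non-empty. A chain $\sigma$ defines an open and
closed subset of $\Sigma$, hence a summand $\I_\sigma$ of the unit of
$\C_2$. Consider the subsheaves
$$
W_n(j) = \bigoplus_{\sigma \in \Sigma_n,\ \sigma_n \geq j}\I_\sigma
\subset \I.
$$
They increase with $n$ and decrease with $j$. Since $J$ is directed,
the sequences that are eventually $\geq j$ are dense in $\Sigma$. So
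$\colim_nW_n(j) = \I$ for every $j$.

In $\C_1 \otimes \C_2$, let $Z_n$ be the coend of
$Y_j \boxtimes W_n(j)$ over $j \in J$. Then
$\colim_nZ_n \cong (\colim_JY_j) \boxtimes \I$ is the unit. By the
Yoneda lemma,
$Z_n \cong \bigoplus_{\sigma \in \Sigma_n}Y_{\sigma_n} \boxtimes \I_\sigma$,
so the map from $Z_n$ to the unit is zero. By Lemma~\ref{phantom},
$\C_1 \otimes \C_2 = 0$.

It follows that
$\C^{\otimes S} \cong \C_1^{\otimes S} \times \C_2^{\otimes S}$, and
$\D\Lambda(\C) \cong \D\Lambda(\C_1) \times \D\Lambda(\C_2)$. Thus
$\I_\# = \Phi(k)$ has a non-trivial idempotent endomorphism, while
$k$ has none.
\end{proof}

Finally, let $k$ be any commutative ring or $E_\infty$-ring, and let
$A$ be any associative algebra in $\D(k)$. All tensor products are
derived. The category of {\em descent data} is
$$
\Desc(A/k) = \lim_{[q]} \D(A^{\otimes(q+1)}).
$$
The limit is over the injective maps in $\Delta$, which act by
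extension of scalars. For commutative $A$ this is the usual notion.

\begin{theorem}\label{base}
Let $\C = \D(A \otimes A^{opp})$ be the stable tensor category of
$A$-bimodules. Then
$$
\D\Lambda(\C) \cong \Fun(BS^1,\Desc(A/k)),
$$
and $\Phi$ is induced by the natural functor $\D(k) \to \Desc(A/k)$.
In particular, $\Phi$ is an equivalence if and only if this functor
is.
\end{theorem}

\begin{proof}
Put $\M^q = \D(A^{\otimes(q+1)})$. We first show that if $\E = \D(B)$
for an algebra $B$ that receives an algebra map from $A$, then
$\phi:\E \to \lim_q \E \otimes \M^q$ is an equivalence.

Its right adjoint is $\psi(N) = \lim_qN^q$. The unit of the
adjunction is invertible, since on underlying $k$-modules it is the
augmentation of the Amitsur complex of an $A$-module. It remains to
check that $\psi(N) = 0$ implies $N=0$. The inclusions
$[q] \to [0]*[q] \leftarrow [0]$ give equivalences of diagrams of
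$k$-modules
$$
A \otimes N^\bu \cong N^{1+\bu} \cong N^0 \otimes A^{\otimes(\bu+1)}.
$$
The last diagram is the Amitsur complex of an $A$-module, so its
limit is $N^0$ and is preserved by $A \otimes -$. The action of $A$
through $B$ makes $N^\bu$ a retract of $A \otimes N^\bu$. Hence
$A \otimes -$ also preserves the limit of $N^\bu$, and
$A \otimes \psi(N) \cong N^0$. If $\psi(N)=0$, then $N^0 = 0$ and so
$N = 0$.

Now consider the maps of diagrams in the two variables $S$ and $[q]$,
$$
\C^{\otimes S} \longrightarrow \C^{\otimes S} \otimes \M^q
\longleftarrow \M^q.
$$
The first is an equivalence after taking $\lim_q$, by the above with
$B = (A \otimes A^{opp})^{\otimes S}$. Each $\M^q$ admits a structure
of a $\C$-module, so the second is an equivalence after taking
$\lim_\Delta$ in the variable $S$, and hence after taking
$\lim_\Lambda$. Taking both limits gives the equivalence. Both maps
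commute with the maps from the constant diagram $\D(k)$, which
identifies $\Phi$. The last claim follows because a point is a
retract of $BS^1$.
\end{proof}

\section{Discussion}\label{disc}

Theorem~\ref{class} shows that over a field, the category of
coefficients does not depend on the algebra. A cyclic $A$-bimodule is
$A \otimes V$ for a vector space $V$, and its cyclic homology is
$HC_\bu(A) \otimes V$. A complex of cyclic bimodules amounts to a
mixed complex $V$, and its cyclic homology is that of
$A_\# \otimes V$. Over a general base, the coefficients depend on $A$
only through $\Desc(A/k)$. This dependence is real: for
$k = \mathbb{Z}$ and $A = \mathbb{Q}$ one gets rational mixed
complexes.

This also determines the scope of the Gauss--Manin splitting in
\cite[Proposition 3.1]{K1}, which is stated for a square-zero
extension $\widetilde{A}$ of $A$ by a cyclic bimodule $M$. Since
$M = A \otimes V$, the subspace $1 \otimes V$ is central in
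$\widetilde{A}$, and $\widetilde{A}$ is an algebra over the
square-zero extension $k \oplus V$. It is flat, because the map
$V \otimes (\widetilde{A}/V\widetilde{A}) \to V\widetilde{A}$ is
bijective. So these extensions are exactly the ordinary first-order
deformations of $A$.

We end with the limits of the results. When $\I$ is not a quotient of
a projective object, Theorem~\ref{comp} is a statement about
cohomology, and we do not claim that $L\tr_\#$ is defined. The
hypothesis of Theorem~\ref{stable} cannot be omitted, but we do not
claim that it is necessary; the categories it excludes have no
non-zero trace, and hence no cyclic homology. Finally, our trace
functors are linear, and the non-additive ones of \cite{K2} are not
covered.

\end{document}
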